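\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\usig}{\underline{\sigma}}
\newcommand{\neff}{n_{\mathrm{eff}}}

\title{A short proof of the high-dimensional Berry--Esseen bound\\ for $m$-dependent random samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the $(n/m)^{-1/2}$-rate Berry--Esseen bound of Bong, Kuchibhotla and Rinaldo for $m$-dependent random vectors with finite third moments and nondegenerate covariances. The proof interpolates between the whole sum and its Gaussian counterpart, and derives a linear inequality for a single smoothed distance. It uses no Lindeberg swapping and no smoothing inequality, and the Gaussian estimates it needs come from expanding one product. The resulting bound is slightly stronger than the original and requires no upper bound on the eigenvalues.
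\end{abstract}

\noindent\textbf{Keywords:} Berry--Esseen bound; high-dimensional central limit theorem; $m$-dependence; Stein's method; anti-concentration.

\section{Introduction}

Simultaneous inference for many time series often rests on a Gaussian approximation to a sum of dependent vectors whose dimension exceeds the sample size. To use such an approximation one needs an error bound that decays quickly in the number $n$ of observations, grows slowly in the dimension $p$, and tolerates heavy tails.

We measure the error over one-sided hyper-rectangles. For random vectors $U,V$ in $\R^p$, put
\[
 \mu(U,V):=\sup_{r\in\R^p}\big|\Prob[U\preceq r]-\Prob[V\preceq r]\big|,
\]
where $\preceq$ is the coordinatewise order. For independent summands, \citet{CCK13} obtained bounds that are polylogarithmic in $p$. Under nondegenerate covariances, the rate $n^{-1/2}$ was reached up to logarithms by \citet{FK21}, \citet{Lopes22}, \citet{KR20} and \citet{CCK23}, in various settings; the third of these works needs only third moments. \citet{AL26} recently removed the factor $\log n$ for bounded summands.

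For $m$-dependent summands, the univariate theory is due to \citet{Shergin80} and \citet{CS04}. In high dimensions, \citet{ZW17} and \citet{CCW24} obtained slower rates, and \citet{FK21} obtained $n^{-1/4}$ under local dependence. The rate $(n/m)^{-1/2}$, up to logarithms and under third moments, was established by \citet{BKR22}. Their proof combines Lindeberg swapping with a dual induction on Berry--Esseen and anti-concentration bounds, and it imports a smoothing inequality, the inequality of \citet{Nazarov03}, and derivative estimates for smoothed indicators. Their sequel \citep{BKR23} refines the moment dependence by a longer version of the same method.

This note gives a simpler proof of the theorem of \citet{BKR22}. We keep their idea of bounding conditional anti-concentration probabilities by Berry--Esseen errors of shorter sums. We replace the swapping by the Gaussian interpolation of \citet{Gotze91}, so that no conditional Gaussian laws occur. We also run the argument on the smoothed distance, which makes a smoothing inequality unnecessary. All three lemmas that we use are proved in full.

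\section{Sums of $m$-dependent random vectors}

Let $X_1,\dots,X_n$ be centered random vectors in $\R^p$. We assume that they are $m$-dependent in the usual sense: for each $k$, the families $(X_i)_{i\le k}$ and $(X_i)_{i>k+m}$ are independent.\footnote{\citet{BKR22} display this condition for pairs $X_i,X_j$, but their proof uses it for families. Pairs would not suffice. If $a_1,\dots,a_k,b_1,\dots,b_k$ are independent uniform signs, the $k^2$ products $a_ib_j$ are pairwise independent, and their normalized sum converges in law to a product of two independent normal variables.} Applying this at both ends of an interval shows that $(X_i)_{a\le i\le b}$ is independent of $(X_i)_{i\notin[a-m,b+m]}$. For $k\in[n]:=\{1,\dots,n\}$, set
\[
 S_k:=\sum_{i=1}^kX_i,\qquad \Sigma_k:=\E[S_kS_k^\top],\qquad \F_k:=\sigma(X_i:i>k),
\]
and assume that
\[
 \nu_3:=\max_{i\in[n]}\E\|X_i\|_\infty^3<\infty .
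\]
Let $G_k\sim N(0,\Sigma_k)$ and $Z\sim N(0,I_p)$ be independent of each other and of the sample.

\medskip
\noindent\textbf{Notation.}
The letter $C$ denotes a positive absolute constant that may vary between occurrences. We write $L:=\log(ep)$ and $M(x):=\max_jx^{(j)}$, where $x^{(j)}$ is the $j$th coordinate of $x$. Thus $x\preceq0$ exactly when $M(x)\le0$, and $|M(x)-M(y)|\le\|x-y\|_\infty$. For a tensor, $\|\cdot\|_1$ is the sum of the absolute values of the entries, and $\langle\cdot,\cdot\rangle$ is the entrywise inner product. The standard normal distribution function is $\Phi$. We use the elementary bound $\E\|Z\|_\infty\le C\sqrt L$ without comment.

\section{Berry--Esseen bound for $m$-dependent samples with nondegenerate covariances}

Our only covariance assumption is that, for some $\usig>0$,
\begin{equation}\label{eq:minev}\tag{MIN-EV}
 \lambda_{\min}(\Sigma_k)\ge\usig^2\,k\min\{m,k\}\qquad\text{for all }k\in[n].
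\end{equation}

\begin{theorem}\label{thm:main}
If $m=1$ and \eqref{eq:minev} holds, then
\[
 \mu(S_n,G_n)\le\frac{C}{\sqrt n}\,\frac{\nu_3}{\usig^3}\,\log(en)\,(\log(ep))^{5/2}.
\]
\end{theorem}

This contains the main theorem of \citet{BKR22}, whose bound is
\[
 \frac C{\sqrt n}\left(\frac{\nu_3}{\usig^3}\log(en)(\log(ep))^2\sqrt{\log(epn)}
 +\frac{\nu_3^{1/3}\overline\sigma^{1/3}}{\sigma_{\min}\usig^{1/3}}\log(ep)\sqrt{\log(epn)}\right).
\]
There, \eqref{eq:minev} is assumed for sums over all intervals of indices, $\sigma_{\min}$ and $\overline\sigma$ come from further assumptions on the coordinate variances and the largest eigenvalues, and $\nu_3$ also bounds the third moments of the Gaussian summands. Since $\log(ep)\le\log(epn)$, our bound is at most a constant multiple of the first of these two terms. Their result for general $m$ follows by the usual blocking.

\begin{corollary}\label{cor:m}
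If $1\le m\le n$ and \eqref{eq:minev} holds, then, with $\neff:=n/m$,
\[
 \mu(S_n,G_n)\le\frac{C}{\sqrt{\neff}}\,\frac{\nu_3}{\usig^3}\,\log(e\neff)\,(\log(ep))^{5/2}.
\]
\end{corollary}

\section{Sketch of Proof}\label{sec:sketch}

Take $m=1$ and $\usig=1$. For $s>0$, define the smoothed indicator
\[
 \varphi_s(x):=\Prob[x+sZ\preceq0]=\prod_{j=1}^p\Phi(-x^{(j)}/s).
\]
Its derivatives are polylogarithmic in $p$ and decay away from the boundary $\{M=0\}$.

\begin{lemma}[Gaussian derivative bound]\label{lem:gauss}
For $q\in\{1,2,3\}$, $s>0$ and $x\in\R^p$,
\[
 \|\nabla^q\varphi_s(x)\|_1\le C\Big(\frac{\sqrt L}{s}\Big)^{q}\exp\Big(-\frac{|M(x)|}{s\sqrt L}\Big).
\]
\end{lemma}

Without the exponential factor, this estimate goes back to \citet{Bentkus90} and \citet{AHT98}; see also \citet[Lemma~2.2]{FK21}. Localization near the boundary is used by \citet{Lopes22} and \citet{KR20}. \citet{AL26} prove a sharper localized bound, and a generating product like ours appears in one step of their argument. The form above has a proof of two paragraphs.

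The rest of the argument concerns the number
\begin{equation}\label{eq:D}
 D:=\max_{k\in[n]}\sqrt k\,\mu(S_k+\eps Z,\,G_k+\eps Z),
\end{equation}
where $\eps\ge\nu_3$ is fixed. The first step is a conditional anti-concentration inequality: for $\F_k$-measurable $V$,
\[
 \Prob\big[|M(S_k+V)|\le\delta\,\big|\,\F_k\big]\le C\,\frac{\delta\sqrt L+\eps L+D}{\sqrt k}.
\]
If $X_{k-1}-\eps Z$ is small, we replace $X_{k-1}$ by $\eps Z$. This single replacement makes the past independent of $\F_k$ and supplies the smoothing that appears in $D$. Otherwise, which happens with probability at most $1/4$, we try again at $k-2$. A recursion from $k$ to $k-2$ already appears in \citet{BKR22}, who derive it from a Taylor expansion of a ramp function, following \citet{CS04}.

The second step interpolates between $S_k$ and $G_k$, and expands the derivative along the path over two nested neighborhoods of each index, as in \citet{BKR89} and \citet{FK21}. Lemma~\ref{lem:gauss} and the first step control the remainder and give
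\[
 D\le C\nu_3L^{3/2}\Big(L\log(en)+\frac D\eps\Big).
\]
For $\eps$ a large multiple of $\nu_3L^{3/2}$, the last term is absorbed on the left, in the manner of \citet{Bolthausen84} and \citet{Gotze91}. One more use of the first step removes $\eps Z$.

The full statements of the two steps are Lemmas~\ref{lem:anti} and~\ref{lem:compare} in Appendix~\ref{sec:detailed}.

\section{Discussion}

The proof shows why the largest eigenvalue plays no role. In a swapping argument, the Gaussian part of a hybrid sum is correlated with the Gaussian summand being exchanged, and \citet{BKR22} use $\overline\sigma$ to bound its conditional covariance from below. Along the interpolation, the Gaussian part is independent of the entire sample. Only the covariances of the initial sums $S_k$ enter.

We have not tried to optimize the logarithms. In particular, we do not recover the refinements of \citet{BKR23}, which involve averaged moments, coordinatewise moments and moments of higher order. The factor $\log(en)$ comes from the first integral in \eqref{eq:integrals}. \citet{AL26} avoid the corresponding integral for bounded independent summands by changing the interpolation path, and it would be interesting to know whether this can be done under $m$-dependence.

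\appendix
\section{Proofs}

\subsection{Detailed proof of Theorem~\ref{thm:main}}\label{sec:detailed}

Dividing the sample by $\usig$, we may assume that $\usig=1$. Then $\nu_3\ge1$, because $1\le\E[(X_1^{(1)})^2]\le\nu_3^{2/3}$. Fix $\eps\ge\nu_3$, so that $\eps\ge1$ and $\E\|X_i\|_\infty\le\eps$ for all $i$. Define $D$ by \eqref{eq:D}, and note that $D\le\sqrt n$ is finite.

A Gaussian vector $Y$ whose covariance has smallest eigenvalue at least $s^2$ is distributed as $sZ+T$, with $T$ independent of $Z$. Therefore
\begin{equation}\label{eq:mixture}
 \Prob[x+Y\preceq0]=\E\,\varphi_s(x+T)\qquad\text{for all }x\in\R^p.
\end{equation}
Taking $s=\sqrt k$ and applying Lemma~\ref{lem:gauss} with $q=1$, we get, for both $Y=G_k$ and $Y=G_k+\eps Z$,
\begin{equation}\label{eq:lip}
 \big|\Prob[Y\preceq r]-\Prob[Y\preceq r']\big|\le C\sqrt{L/k}\,\|r-r'\|_\infty .
\end{equation}
The following two lemmas hold in this setting.

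\begin{lemma}\label{lem:anti}
For $k\in[n]$, $\delta\ge0$ and every $\F_k$-measurable random vector $V$, almost surely
\[
 \Prob\big[|M(S_k+V)|\le\delta\,\big|\,\F_k\big]\le C\,\frac{\delta\sqrt L+\eps L+D}{\sqrt k}.
\]
\end{lemma}

\begin{lemma}\label{lem:compare}
There is an absolute constant $C_0\ge1$ such that
\[
 D\le C_0\nu_3L^{3/2}\Big(L\log(en)+\frac D\eps\Big).
\]
\end{lemma}

Choose $\eps=2C_0\nu_3L^{3/2}$. Lemma~\ref{lem:compare} gives $D\le\eps L\log(en)$.

It remains to remove the smoothing. If exactly one of the events $\{S_n\preceq r\}$ and $\{S_n+\eps Z\preceq r\}$ occurs, then $|M(S_n-r)|\le\eps\|Z\|_\infty$. Conditioning on $Z$ and applying Lemma~\ref{lem:anti} with $k=n$ and $V=-r$ yields
\[
 \mu(S_n,S_n+\eps Z)\le C\,\frac{\eps\sqrt L\,\E\|Z\|_\infty+\eps L+D}{\sqrt n}\le C\,\frac{\eps L+D}{\sqrt n}.
\]
Likewise, \eqref{eq:lip} gives $\mu(G_n,G_n+\eps Z)\le C\eps L/\sqrt n$. By the triangle inequality,
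\[
 \mu(S_n,G_n)\le C\,\frac{\eps L+D}{\sqrt n}\le\frac{C\nu_3L^{5/2}\log(en)}{\sqrt n}.
\]
This proves the theorem.\qed

\subsection{Proof of Corollary~\ref{cor:m}}

Split $[n]$ into $n'=\lfloor n/m\rfloor\ge\neff/2$ consecutive blocks, each of length $m$ except the last, whose length lies in $[m,2m)$. Let $X_i'$ be the sum over the $i$th block, divided by $m$. These vectors are $1$-dependent, and $\E\|X_i'\|_\infty^3\le8\nu_3$. The sum of the first $k$ of them is $S_l/m$ for some $l\ge km$, so its covariance has smallest eigenvalue at least $\usig^2k$. Apply Theorem~\ref{thm:main} to $X_1',\dots,X_{n'}'$, and use the scale invariance of $\mu$.\qed

\subsection{Proof of Lemma~\ref{lem:gauss}}

By scaling, take $s=1$, and write $u_j=-x^{(j)}$. For $l=1,2,3$ and $v\in\R$,
\[
 |\Phi^{(l)}(v)|\le(1+|v|)^{l-1}\Phi'(v)\le(1+|v|)^l\,(1-\Phi(v)),
\]
where the second inequality is the usual Mills ratio bound for $v\ge0$ and is trivial for $v<0$. The middle expression is also at most $Ce^{-v^2/4}$. Put $\rho=1/(6\sqrt L)$ and
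\[
 g(v):=\Phi(v)+\sum_{l=1}^3\rho^l\,|\Phi^{(l)}(v)|.
\]
If $|v|\le2\sqrt L$, then $\rho(1+|v|)\le1/2$, so the sum is at most $1-\Phi(v)$ and $g(v)\le1$. If $|v|>2\sqrt L$, then $g(v)\le1+Ce^{-L}\le1+C/p$. Hence $\prod_jg(u_j)\le e^C$. Expanding this product and keeping the terms of degree $q$ in $\rho$ gives
\[
 \|\nabla^q\varphi_1(x)\|_1\le q!\sum_{\alpha_1+\dots+\alpha_p=q}\ \prod_{j=1}^p|\Phi^{(\alpha_j)}(u_j)|
 \le q!\,\rho^{-q}\prod_{j=1}^pg(u_j)\le CL^{q/2}.
\]
This proves the lemma when $w:=M(x)$ satisfies $|w|\le6\sqrt L$.

Now let $|w|>6\sqrt L$. Up to sign, each entry of $\nabla^q\varphi_1(x)$ is a product of factors $\Phi^{(\alpha_j)}(u_j)$, all of modulus at most $1$. One of them has modulus at most $Ce^{-w^2/4}$. Indeed, if $w>0$, take a factor with $u_j=-w$; if $w<0$, then every $u_j\ge|w|$, and any differentiated factor will do. There are at most $p^3\le e^{3L}\le e^{w^2/12}$ entries, so
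\[
 \|\nabla^q\varphi_1(x)\|_1\le Ce^{-w^2/6}\le Ce^{-|w|/\sqrt L}.
\]
This proves the lemma in the remaining case.\qed

\subsection{Proof of Lemma~\ref{lem:anti}}

The vector $S_k+\eps Z$ has a density, so the probability below is a difference of two values of its distribution function. By \eqref{eq:D} and \eqref{eq:lip}, for all $y\in\R^p$ and $b\ge0$,
\begin{equation}\label{eq:marginal}
 \Prob\big[|M(S_k+\eps Z+y)|\le b\big]\le\frac{Cb\sqrt L+2D}{\sqrt k}.
\end{equation}

Fix $\delta$, and let $\kappa_k\le1$ be the least constant that almost surely bounds the conditional probability in the lemma for every $\F_k$-measurable $V$. Let $k\ge3$, fix such a $V$, and define
\[
 A:=\{|M(S_k+V)|\le\delta\},\qquad B:=\{\|X_{k-1}-\eps Z\|_\infty>a\},\qquad a:=4\eps\,(1+\E\|Z\|_\infty).
\]

On $A\setminus B$ we have $|M(S_{k-2}+\eps Z+X_k+V)|\le\delta+a$. Here $X_k+V$ is $\F_{k-1}$-measurable, while $S_{k-2}+\eps Z$ is independent of $\F_{k-1}\supseteq\F_k$. Since $a\le C\eps\sqrt L$, \eqref{eq:marginal} gives
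\[
 \Prob[A\setminus B\mid\F_k]\le\frac{\beta}{\sqrt{k-2}},\qquad\beta:=C(\delta\sqrt L+\eps L+D),
\]
where we take $C\ge1$, so that $\beta\ge1$.

Next, $S_k+V$ is $S_{k-2}$ plus an $\F_{k-2}$-measurable vector, so $\Prob[A\mid\F_{k-2},Z]\le\kappa_{k-2}$. The event $B$ is determined by $\F_{k-2}$ and $Z$, is independent of $\F_k$, and has probability at most $1/4$ by Markov's inequality. Hence
\[
 \Prob[A\cap B\mid\F_k]\le\kappa_{k-2}/4 .
\]

Adding the two bounds and using $\sqrt k\le2\sqrt{k-2}$, we obtain
\[
 \sqrt k\,\kappa_k\le2\beta+\tfrac12\sqrt{k-2}\,\kappa_{k-2}.
\]
For $k\le2$ we have $\sqrt k\,\kappa_k\le2\beta$ trivially. Thus $K:=\max_{k\in[n]}\sqrt k\,\kappa_k$ satisfies $K\le2\beta+K/2$, that is, $K\le4\beta$.\qed

\subsection{Proof of Lemma~\ref{lem:compare}}

Fix $N\in[n]$ and $r\in\R^p$, and write $W=S_N$.

\medskip
\noindent\emph{Interpolation.}
For $t\ge0$, put $c=(1+t^2)^{-1/2}$ and
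\[
 f_t(x):=\E\,\varphi_\eps\big(c(x+tG_N)-r\big),\qquad\psi(t):=\E f_t(W).
\]
Then $\psi(0)=\Prob[W+\eps Z\preceq r]$, and $\psi(t)\to\Prob[G_N+\eps Z\preceq r]$ as $t\to\infty$. The derivative of $c(x+tG_N)$ in $t$ is $c^3(G_N-tx)$, and the derivatives of $\varphi_\eps$ are bounded. Gaussian integration by parts therefore gives
\begin{equation}\label{eq:path}
 \psi'(t)=\frac t{1+t^2}\,\Delta_t,\qquad
 \Delta_t:=\E\big[\langle\Sigma_N,\nabla^2f_t(W)\rangle-\langle W,\nabla f_t(W)\rangle\big].
\end{equation}

\medskip
\noindent\emph{Third derivatives.}
Fix $t$, and write $f=f_t$ and $s=(\eps^2+Nt^2)^{1/2}\ge\eps$. Since
\[
 f(x)=\Prob[x+tG_N+(\eps Z-r)/c\preceq0],
\]
\eqref{eq:mixture} shows that $f$ is an average of translates of $\varphi_s$. Also,
\[
 \exp\Big(-\frac{|M(x)|}{s\sqrt L}\Big)=\int_0^\infty\mathbf 1\{|M(x)|\le\tau s\sqrt L\}\,e^{-\tau}\,d\tau .
\]
Apply Lemma~\ref{lem:gauss} with $q=3$, and then Lemma~\ref{lem:anti} with $\delta=\tau s\sqrt L$, absorbing the translation into $V$. For $k\in[n]$ and $\F_k$-measurable $V$, this yields
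\begin{equation}\label{eq:third}
 \E\big[\|\nabla^3f(S_k+V)\|_1\,\big|\,\F_k\big]\le\frac\gamma{\sqrt k},\qquad
 \gamma:=CL^{3/2}\Big(\frac L{s^2}+\frac D{s^3}\Big).
\end{equation}
Since $sL\ge1$, Lemma~\ref{lem:gauss} also gives $\|\nabla^3f\|_1\le\gamma$ everywhere.

\medskip
\noindent\emph{Local expansion.}
For $i\in[N]$, with all sums restricted to $j\in[N]$, let
\[
 \xi_i:=\sum_{|j-i|\le1}X_j,\qquad U_i:=\sum_{|j-i|>2}X_j,\qquad R_i:=\sum_{|j-i|\le2}\|X_j\|_\infty .
\]
Since $X_i$ is centered and independent of $W-\xi_i$, we have $\Sigma_N=\sum_i\E[X_i\xi_i^\top]$ and
\[
 \E\langle X_i,\nabla f(W)\rangle=\E\langle X_i,\nabla f(W)-\nabla f(W-\xi_i)\rangle
 =\int_0^1\E\langle X_i\xi_i^\top,\nabla^2f(W-\theta\xi_i)\rangle\,d\theta .
\]
Put $H_i(\theta):=\nabla^2f(W-\theta\xi_i)-\nabla^2f(U_i)$. Because $(X_i,\xi_i)$ is independent of $U_i$, the terms involving $\nabla^2f(U_i)$ cancel in the identity
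\begin{equation}\label{eq:local}
 \Delta_t=\sum_{i=1}^N\Big(\big\langle\E[X_i\xi_i^\top],\E H_i(0)\big\rangle
 -\int_0^1\E\big\langle X_i\xi_i^\top,H_i(\theta)\big\rangle\,d\theta\Big).
\end{equation}
For $\theta\in[0,1]$, the vector $h:=W-\theta\xi_i-U_i$ satisfies $\|h\|_\infty\le R_i$, so
\[
 \|H_i(\theta)\|_1\le R_i\int_0^1\|\nabla^3f(U_i+vh)\|_1\,dv .
\]
For $i\ge4$, the variables $X_i$, $\xi_i$, $R_i$ and $U_i+vh-S_{i-3}$ are all $\F_{i-3}$-measurable. Hence \eqref{eq:third} gives
\[
 \E\big[\|H_i(\theta)\|_1\,\big|\,\F_{i-3}\big]\le\frac{\gamma R_i}{\sqrt{i-3}}\le\frac{2\gamma R_i}{\sqrt i}.
\]
For $i\le3$, we have $\|H_i(\theta)\|_1\le\gamma R_i\le2\gamma R_i/\sqrt i$ pointwise. The entries of $X_i\xi_i^\top$ are at most $R_i^2$ in modulus, and $\E R_i^2\,\E R_i\le\E R_i^3\le125\nu_3$. Thus \eqref{eq:local} implies
\begin{equation}\label{eq:delta}
 |\Delta_t|\le C\nu_3\gamma\sum_{i=1}^Ni^{-1/2}\le C\nu_3\sqrt N\,L^{3/2}\Big(\frac L{s^2}+\frac D{s^3}\Big).
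\end{equation}

\medskip
\noindent\emph{Integration.}
Recall that $s^2=\eps^2+Nt^2\ge1+Nt^2$. We have
\begin{equation}\label{eq:integrals}
 \int_0^\infty\frac{t\,dt}{(1+t^2)(1+Nt^2)}\le\frac{\log(eN)}N,\qquad
 \int_0^\infty\frac{t\,dt}{(\eps^2+Nt^2)^{3/2}}=\frac1{N\eps};
\end{equation}
the first integral equals $(\log N)/(2N-2)$ for $N\ge2$, and $1/2$ for $N=1$. Combining \eqref{eq:path}, \eqref{eq:delta} and \eqref{eq:integrals},
\[
 \sqrt N\,\big|\Prob[S_N+\eps Z\preceq r]-\Prob[G_N+\eps Z\preceq r]\big|
 \le C\nu_3L^{3/2}\Big(L\log(en)+\frac D\eps\Big).
\]
Taking the supremum over $r\in\R^p$ and $N\in[n]$ proves the lemma.\qed

\end{document}
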